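\documentclass[12pt,twoside,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{example}[proposition]{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\DD}{\mathcal D}
\newcommand{\RR}{\mathcal R}
\newcommand{\height}{\mathrm h}
\numberwithin{equation}{section}

\title{Optimal bounds for the roots of unity\\ at which a binary polynomial power sum vanishes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $c_1,c_2,f_1,f_2\in\Q[x]$ have degrees at most $D$ and logarithmic heights at most $X\ge3$. Bilu and Luca proved that, outside one degenerate family, a root of unity at which a non-zero polynomial $c_1f_1^n+c_2f_2^n$ vanishes has order $m\le e^{100D(X+D)}$. We show that $m\le32D(X+\log D)$. For coprime $c_1,c_2$ we show that the largest possible $m$ has order of magnitude $D(X+\log\log 3D)$ for all $D$ and $X$, and we compute it exactly when $X\ge84+12\log\log3D$. Moreover, for all $n$ but at most one we have the height-free bound $\ph(m)\le16D$.

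2020 \emph{Mathematics Subject Classification}: Primary 11D61; Secondary 11G50, 11R18, 11S80.

\emph{Key words and phrases}: polynomial power sums, roots of unity, multiplicative dependence, $p$-adic logarithms.
\end{abstract}

{\scriptsize\tableofcontents}

\section{Introduction}

Given non-zero polynomials $c_1,c_2,f_1,f_2\in\Q[x]$, put
$$
u_n(x)=c_1(x)f_1(x)^n+c_2(x)f_2(x)^n\qquad(n=1,2,\ldots).
$$
We ask how large the order of a root of unity can be if it is a zero of some $u_n\ne0$. Call the quadruple $(c_1,c_2,f_1,f_2)$ \emph{degenerate} if
$$
c_2/c_1=\pm x^a,\qquad f_2/f_1=\pm x^b\qquad(a,b\in\Z,\ b\ne0).
$$
For a degenerate quadruple the order is plainly unbounded. For any other it is bounded, as one can deduce from the work of Bombieri, Masser and Zannier~\cite{BMZ} and Maurin~\cite{Ma}; see also Ostafe and Shparlinski~\cite{OS}.

Bilu and Luca made this explicit. To define the height $\height(g_1,g_2)$ of a pair of polynomials in $\Q[x]$, scale the pair so that its coefficients become coprime integers, and take the logarithm of their largest absolute value. Let $D\ge1$ be an integer and $X\ge3$ a real number such that
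\begin{equation}\label{eDX}
\deg c_i,\ \deg f_i\le D\quad(i=1,2),\qquad \height(c_1,c_2),\ \height(f_1,f_2)\le X.
\end{equation}

\begin{theorem}[{Bilu and Luca \cite[Theorem~1.3]{BL}}]\label{thBL}
Let $(c_1,c_2,f_1,f_2)$ be a non-degenerate quadruple satisfying~\eqref{eDX}. If $u_n$ is not the zero polynomial and vanishes at a root of unity $\zeta$ of order $m$, then $m\le e^{100D(X+D)}$.
\end{theorem}

We know of no later improvement. Our main result is the following.

\begin{theorem}\label{thmain}
In the set-up of Theorem~\ref{thBL} we have
\begin{equation}\label{egen}
m\le32D(X+\log D).
\end{equation}
If $c_1$ and $c_2$ are coprime, then
\begin{equation}\label{ecop}
m\le32D(X+\log\log3D).
\end{equation}
\end{theorem}

Examples in~\cite{BL} show that neither $D$ nor $X$ can be omitted from the bound. However, the height turns out to matter for at most one index $n$, and only when $u_n$ has a binomial factor for an obvious reason.

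\begin{theorem}\label{thstruct}
In the set-up of Theorem~\ref{thBL}, either $\ph(m)\le16D$, or
\begin{equation}\label{eid}
c_2(x)f_2(x)^n=\pm x^kc_1(x)f_1(x)^n
\end{equation}
for some integer $k\ne0$ with $m\mid2k$. For a given quadruple, the inequality $\ph(m)>16D$ can occur for at most one $n$.
\end{theorem}

Here are two instances of~\eqref{eid}; the first is a variant of \cite[Example~1.4]{BL}.

\begin{example}\label{exone}
Let $n_1=\lfloor X/\log2\rfloor$ and $(c_1,c_2,f_1,f_2)=(2^{n_1},x^D,1,2x^D)$. Then $u_{n_1}=2^{n_1}(1+x^{D+n_1D})$ has a zero of order $2D+2n_1D>2DX/\log2$.
\end{example}

\begin{example}\label{extwo}
Let $n_2$ be the largest integer $n\le D$ with $\binom n{\lfloor n/2\rfloor}\le e^X$, and
$$
(c_1,c_2,f_1,f_2)=\bigl((1+x)^{n_2},\,x^D,\,1,\,x^{D-1}(1+x)\bigr).
$$
Then $u_{n_2}=(1+x)^{n_2}(1+x^{D+n_2(D-1)})$ has a zero of order $2D+2n_2(D-1)$.
\end{example}

Denote by $M(D,X)$ the largest $m$ that occurs in Theorem~\ref{thBL} for quadruples with coprime $c_1,c_2$. In view of the examples, one might expect that $M(D,X)\ll DX$. This is false: the term $\log\log3D$ in~\eqref{ecop} is needed even for polynomials with coefficients $0$ and $\pm1$.

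\begin{theorem}\label{thopt}
\begin{enumerate}
\item For all $D\ge1$ and $X\ge3$ we have
$$
M(D,X)\asymp D(X+\log\log3D),
$$
with absolute implied constants.
\item If $X\ge84+12\log\log3D$, then, with $n_1,n_2$ as in the examples,
$$
M(D,X)=2D+2\max\{n_1D,\ n_2(D-1)\}.
$$
\end{enumerate}
\end{theorem}

Thus~\eqref{ecop} is optimal up to the constant in the whole range of the parameters, and~\eqref{egen} is optimal up to the constant when $X\ge\log D$. We do not know whether~\eqref{ecop}, with some constant, remains true when $c_1,c_2$ have a common factor and $X<\log D$. By Theorem~\ref{thstruct}, this question concerns only the identities~\eqref{eid}.

The proof in~\cite{BL} relies on primitive divisors and logarithmic forms. We use neither. If $f_2(\zeta)/f_1(\zeta)$ is not a root of unity, the height bound of Amoroso and Dvornicich~\cite{AD} quickly gives $\ph(m)\le\deg u_n\ll D(X+\log D)$. But this loses a doubly logarithmic factor in $m$ and says nothing about Theorem~\ref{thstruct}. Our main tool is the following statement, in which neither heights nor multiplicities appear.

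\begin{theorem}\label{thrat}
Let $F\in\Q(x)^\times$ have exactly $s\ge1$ distinct zeros and poles in $\C^\times$, and let $\zeta$ be a root of unity of order $m$. If $F(\zeta)$ is a root of unity, then
$$
\ph(m)\le4s.
$$
\end{theorem}

Equivalently, the values at $\zeta$ of distinct monic irreducible polynomials other than $x$, of total degree less than $\ph(m)/4$, are multiplicatively independent modulo $\Q^\times$ and roots of unity. Finiteness theorems of this kind, without uniformity in the polynomials, are in \cite{BMZ,OSSZ}. For two polynomials $a-x$, $b-x$ with positive integers $a,b$, the question of multiplicative independence was settled by Drungilas and Dubickas~\cite{DD}. The constant $4$ cannot be replaced by a number less than $2$: take $F=1+x^s$ and $m=3s$, with $s$ a power of~$3$. We have not determined its best value.

Theorem~\ref{thrat} is proved by counting zeros of $\log F$ through its derivative, first on the unit circle and then $p$-adically, for a prime $p\mid m$. Logarithmic derivatives at a ramified prime go back to Kummer, and bounding the zeros of a $p$-adic integral by those of the integrand is Coleman's idea~\cite{Co}. Comparing $F(x)$ with $F(\omega x)$, where $\omega\zeta$ is conjugate to $\zeta$, is a device used by Beukers and Smyth~\cite{BS}.

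We write $\ph$ for Euler's function and $\mu_k$ for the group of $k$th roots of unity. Sections~\ref{sheights} and~\ref{spadic} contain lemmas on heights and on $p$-adic functions. We prove Theorem~\ref{thrat} in Section~\ref{srat}, Theorems~\ref{thmain} and~\ref{thstruct} in Section~\ref{smain}, and Theorem~\ref{thopt} in Section~\ref{sopt}.

\section{Heights}\label{sheights}

Let $\height(\alpha)$ be the absolute logarithmic height of an algebraic number $\alpha$. We need two known facts. First, if $\eta$ is a root of unity, $\deg c_i\le D$ and $c_1(\eta)\ne0$, then \cite[Lemma~2.1]{BL} gives
\begin{equation}\label{ehval}
\height\bigl(c_2(\eta)/c_1(\eta)\bigr)\le\height(c_1,c_2)+\log(D+1).
\end{equation}
Second, by the theorem of Amoroso and Dvornicich~\cite{AD}, a non-zero element $\alpha$ of an abelian extension of $\Q$ which is not a root of unity satisfies
\begin{equation}\label{eAD}
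\height(\alpha)\ge(\log5)/12>2/15.
\end{equation}

We also need lower bounds for the coefficients of a power, independent of the degree.

\begin{lemma}\label{lpower}
Let $P\in\Z[x]$ have $t\ge2$ non-zero terms, and let $H$ be the largest absolute value of a coefficient of $P^n$. Then $H^2\ge2^n/(n+1)$. If $n\ge120$, then $H\ge\binom n{\lfloor n/2\rfloor}$.
\end{lemma}

\begin{proof}
The polynomial $P^n$ has at most $\binom{n+t-1}n$ non-zero terms. By the identity of Parseval and the inequality of H\"older, the sum of the squares of its coefficients is
$$
\int_0^1|P(e^{2\pi i\theta})|^{2n}\,d\theta\ge\left(\int_0^1|P(e^{2\pi i\theta})|^2\,d\theta\right)^n\ge t^n.
$$
Hence
\begin{equation}\label{eprod}
H^2\ge t^n\binom{n+t-1}n^{-1}=\prod_{j=1}^n\frac{tj}{t+j-1}.
\end{equation}
Each factor is non-decreasing in $t$, and the value $t=2$ gives the first statement.

The second statement is the binomial theorem when $t=2$. For $t\ge3$ we claim that
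\begin{equation}\label{efive}
H^2\ge5^n\binom{n+3}3^{-2}.
\end{equation}
If $t\ge5$, then~\eqref{eprod} gives $H^2\ge5^n/\binom{n+4}4$, which is stronger. Let $t\in\{3,4\}$. We may assume that $P=a_0+\cdots+a_dx^d$ with $a_0a_d\ne0$. The mean of $|P(z)|^2$ over the $d$ solutions of $z^d=\operatorname{sgn}(a_0a_d)$ is $\sum a_j^2+2|a_0a_d|\ge5$. So $|P(z)^n|\ge5^{n/2}$ at some point of the unit circle, while $|P(z)^n|\le\binom{n+3}3H$. This proves~\eqref{efive}.

Finally, $(5/4)^n\ge\binom{n+3}3^2$ holds for $n=120$, and by induction for all $n\ge120$. For these $n$ we obtain $H\ge2^n$.
\end{proof}

\section{Zeros of $p$-adic functions}\label{spadic}

In this section $p$ is a prime and $\omega\in\C_p$ is a primitive $p$th root of unity. Zeros are counted with multiplicities. For the standard facts on $p$-adic analytic functions see \cite[Chapter~6]{Ro}.

\subsection{Functions on a disc}

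Let $0<\rho<1$, $\rho\in|\C_p^\times|$, and let $\DD$ be the disc $|x-1|\le\rho$. Put $t=x-1$ and $\partial=x\,d/dx$. The analytic functions on $\DD$ carry the multiplicative norm $\|\sum a_jt^j\|=\max|a_j|\rho^j$. The number of zeros in $\DD$ of a non-zero function is the largest $j$ for which this maximum is attained. In particular, if $\|G-G_1\|<\|G_1\|$, then $G$ and $G_1$ have the same number of zeros.

\begin{lemma}\label{ldisc}
Assume that $\rho^{2p-2}>|p|$. Let $L$ be analytic on $\DD$ and vanish on $\mu_p$, and assume that $E(x)=L(\omega x)-L(x)$ is not identically $0$. Then $\partial E$ has at least $p$ zeros in $\DD$. If $p=2$, it has as many zeros in $\DD$ as $E$.
\end{lemma}

\begin{proof}
Put $T=x^p-1$. We have $\mu_p\subset\DD$ and $\|T-t^p\|<\|t^p\|$. Therefore every analytic function on $\DD$ has a unique expansion
\begin{equation}\label{eexp}
\sum_{j=0}^{p-1}\sum_{k\ge0}v_{jk}t^jT^k,
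\end{equation}
and its norm is $\max|v_{jk}|\rho^{j+pk}$.

Write $L=TU$. Then $E=TV$ with $V(x)=U(\omega x)-U(x)$. Let~\eqref{eexp} be the expansion of $V$. Since
$$
\sum_{i=0}^{p-1}V(\omega^ix)=0,\qquad\sum_{i=0}^{p-1}(\omega^ix-1)^j=(-1)^jp\quad(0\le j<p),
$$
we have $\sum_j(-1)^jv_{jk}=0$ for every $k$. Hence $N=\max_{j,k}|v_{jk}|\rho^{pk}>0$ is attained at a pair with $j\ge1$. Now
$$
\partial E=xTV_1+px^pV_2,\qquad V_1=\sum jv_{jk}t^{j-1}T^k,\quad V_2=\sum(k+1)v_{jk}t^jT^k,
$$
and
$$
\|xTV_1\|\ge\rho^{2p-2}N>|p|N\ge\|px^pV_2\|.
$$
So $\partial E$ has as many zeros as $xTV_1$, and this is at least $p$. If $p=2$, then $v_{0k}=v_{1k}$, so that $V=xV_1$ and $xTV_1=E$.
\end{proof}

\subsection{Functions on a circle}\label{sscircle}

Now let $p\ge7$, let $K$ be a finite unramified extension of $\Q_p$, and let $\OO$ be its ring of integers. Put $\pi=\omega-1$, and normalize the valuation $\nu$ of $\C_p$ by $\nu(\pi)=1$. Thus $\nu(p)=p-1$ and $\nu(K^\times)=(p-1)\Z$.

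Let $\RR$ be the ring of Laurent series $\sum_{j\in\Z}l_jt^j$ over $K$ converging on the circle $\nu(t)=1$. It contains $\OO[[t]]$ and is complete for the valuation $\min_j(\nu(l_j)+j)$. Call an element of $\RR$ \emph{small} if this valuation is positive. By the \emph{order} of $G\in\OO[[t]]$ we mean the order at $t=0$ of its reduction modulo $p$. If $G$ has order $d<p-1$, then
\begin{equation}\label{edom}
G=ut^d(1+\eps),\qquad u\in\OO^\times,\quad\eps\text{ small}.
\end{equation}

\begin{lemma}\label{lcircle}
Let $A_0,B_0\in\OO[[t]]$ have orders $a,b$, where
$$
a\ne b,\qquad2b<p-1,\qquad a+b\le p-3.
$$
If $L\in\RR$ satisfies $dL/dt=A_0/B_0$, then $L(\pi)\notin K$.
\end{lemma}

\begin{proof}
We may assume that the constant term of $L$ is $0$. Write $tA_0/B_0=\sum\gamma_jt^j$. Then $\gamma_0=0$ and
$$
L(\pi)=\sum_{j\ne0}\tau_j,\qquad\tau_j=\gamma_j\pi^j/j.
$$
Put $g=a-b+1$. By~\eqref{edom} we have $\nu(\gamma_g)=0$ and $\nu(\gamma_j)+j>g$ for $j\ne g$. In particular $g\ne0$. Our hypotheses also give
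$$
g\ne1,\qquad1-b\le g\le p-2-2b.
$$
Thus $0<|g|<p-1$, $\nu(\tau_g)=g$, and $\nu(\tau_j)>g$ for all $j\ne g$ not divisible by $p$.

To treat the multiples of $p$, write $A_0=t^aU_1+pA_1$ and $B_0=t^bU_2+pB_1$ with $U_i\in\OO[[t]]^\times$ and $A_1,B_1\in\OO[t]$. Expanding $1/B_0$ in a geometric series, we find that
$$
\frac{tA_0}{B_0}=\sum_{k\ge0}p^kt^{g_1-kb}H_k,\qquad g_1=\min\{g,1\},\quad H_k\in\OO[[t]].
$$
Hence all $\gamma_j$ lie in $\OO$. If $b=0$, then $\gamma_j=0$ for $j<0$. If $b\ge1$, then
\begin{equation}\label{eneg}
\nu(\gamma_j)\ge(p-1)\left\lceil\frac{g_1-j}b\right\rceil.
\end{equation}
Note also that for $|j|=ip$ with $i\ge2$ we have $\nu(j)\le(p-1)(i-1)$, and so $|j|-\nu(j)\ge p+1$. There are four cases for a non-zero multiple $j$ of $p$; in the last two we may assume that $b\ge1$.

\begin{itemize}
\item If $j=p$, then $\nu(\tau_p)=\nu(\gamma_p)+1$ is either $1$ or at least $p>g$.

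\item If $j\ge2p$, then $\nu(\tau_j)\ge p+1>g$.

\item If $j\le-2p$, then~\eqref{eneg} gives $\nu(\gamma_j)\ge2(g_1+|j|)$, whence $\nu(\tau_j)\ge2g_1+p+1>g$.

\item If $j=-p$, then $\nu(\tau_j)=\nu(\gamma_j)-2p+1$. Since $(g_1+p)/b>1$, inequality~\eqref{eneg} gives $\nu(\tau_j)\ge-1$, which exceeds $g$ when $g\le-2$. When $g\ge-1$ we have $(g_1+p)/b>2$, and we obtain $\nu(\tau_j)\ge p-2>g$.
\end{itemize}

Since $g\ne1$, exactly one term $\tau_j$ has the smallest valuation, and this valuation is $g$ or $1$. Neither number is divisible by $p-1$, so $L(\pi)\notin K$.
\end{proof}

\section{Proof of Theorem~\ref{thrat}}\label{srat}

Replacing $F$ by a power, we may assume that $F(\zeta)=1$. Then $F$ takes the value $1$ at every primitive $m$th root of unity, both in $\C$ and in $\C_p$. We argue by induction on $m$; there is nothing to prove when $\ph(m)\le4$.

\subsection{The unit circle}

\begin{proposition}\label{preal}
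If $F(x)F(1/x)$ is not identically $1$, then $\ph(m)\le2s$.
\end{proposition}

\begin{proof}
The function $G(x)=F(x)F(1/x)$ equals $1$ at the primitive $m$th roots of unity, so it is not constant. Let $s_1$ be the number of distinct zeros and poles of $F$ on the unit circle. Their set is stable under $z\mapsto\bar z=1/z$, so $G$ has at most $2s-s_1$ distinct zeros and poles in $\C^\times$. The non-zero rational function $xG'/G$ has simple poles at these points and no other poles, not even at $\infty$. Hence it has at most $2s-s_1$ zeros.

On the unit circle $G=|F|^2$ is real. The primitive $m$th roots of unity divide the circle into $\ph(m)$ arcs, and at least $\ph(m)-s_1$ of them are free of zeros and poles of $F$. By Rolle's theorem, $G'$ vanishes inside each such arc. Thus $\ph(m)-s_1\le2s-s_1$.
\end{proof}

\subsection{Some reductions}

From now on we assume that $F(x)F(1/x)=1$. Then inversion exchanges zeros and poles, so $s\ge2$, and we may assume that $\ph(m)>8$. Also, by Gauss's lemma,
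\begin{equation}\label{efact}
F=\pm x^{k_0}P_1^{k_1}\cdots P_h^{k_h},
\end{equation}
where the $P_i\in\Z[x]$ are primitive, irreducible and pairwise coprime, $P_i(0)\ne0$, and $k_1,\ldots,k_h$ are non-zero integers. Put
$$
B=P_1\cdots P_h,\qquad R=\frac{xF'}F=\frac AB.
$$
Then $\deg B=s$, $A\in\Z[x]$ and $\deg A\le s$.

If $m$ is not squarefree, choose a prime $p$ with $p^2\mid m$. Otherwise let $p$ be the largest prime divisor of $m$; then $p\ge7$, because $\ph(m)>8$. With $\omega$ as in Section~\ref{spadic}, define
$$
W(x)=A(\omega x)B(x)-A(x)B(\omega x),
$$
so that
\begin{equation}\label{eW}
R(\omega x)-R(x)=\frac{W(x)}{B(x)B(\omega x)},\qquad\deg W\le2s.
\end{equation}

Suppose that $W=0$. Then $F(\omega x)/F(x)$ is a constant, necessarily in $\mu_p$. Hence $F(x)^p=F_1(x^p)$, where $F_1\in\Q(x)$ has $s/p$ distinct zeros and poles in $\C^\times$ and $F_1(\zeta^p)=1$. By induction, $\ph(m)\le p\ph(m/p)\le4s$.

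We may therefore assume that $W\ne0$. We will show that every $p$-adic disc of a suitable size that contains primitive $m$th roots of unity also contains comparably many zeros of $B$ or of $W$.

\subsection{The integer $m$ is divisible by $p^2$}

Choose $\rho\in|\C_p^\times|$ with
$$
|p|^{1/(2p-2)}<\rho<|p|^{1/(p(p-1))}\quad(p>2),\qquad|2|^{1/2}<\rho<|2|^{1/4}\quad(p=2),
$$
and let $\DD$ be the disc $|x-1|\le\rho$. The roots of unity in $\DD$ form the group $\mu_p$ if $p>2$, and $\mu_4$ if $p=2$. Put $w=4$ if $p=2$ and $8\mid m$, and $w=p$ otherwise. For a primitive $m$th root of unity $\zeta\in\C_p$, the set of primitive $m$th roots of unity in the disc $\zeta\DD$ is $\zeta\mu_w$. So we have $\ph(m)/w$ pairwise disjoint discs $\zeta\DD$. They are of two kinds.

\paragraph{The disc contains no zero of $B$.}
Then $F(\zeta x)$ is analytic and has no zeros on $\DD$, and it equals $1$ at $x=1$. Hence $\|F(\zeta x)-1\|<1$, and $L(x)=\log F(\zeta x)$ is analytic on $\DD$. Both $L$ and $E(x)=L(\omega x)-L(x)$ vanish on $\mu_w$, and $\partial E=R(\omega\zeta x)-R(\zeta x)\ne0$. By Lemma~\ref{ldisc} and~\eqref{eW}, the polynomial $W$ has at least $w$ zeros in $\zeta\DD$. Thus there are at most $2s/w$ discs of this kind.

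\paragraph{The disc contains a zero $\alpha$ of $B$.}
We claim that it then contains at least $w/2$ zeros of $B$. This is clear if $w=2$, so let $w>2$. Let $q$ be the largest power of $p$ dividing $m$, and let $\xi$ be the root of unity of order $m/q$ with $\zeta/\xi\in\mu_q$. We have $q\ge pw$ and
$$
|\zeta-\xi|=|p|^{1/\ph(q)}>\rho\ge|\alpha-\zeta|,
$$
so that $|\alpha-\xi|=|p|^{1/\ph(q)}$. The field $\Q_p(\zeta^w)$ contains $\xi$ and has ramification index $\ph(q)/w$. Hence $\alpha$ has at least $w$ conjugates over this field. They all lie in $\zeta\DD$, because an automorphism over $\Q_p(\zeta^w)$ is an isometry sending $\zeta$ into $\zeta\mu_w$. This proves the claim. Thus there are at most $2s/w$ discs of this kind as well.

\medskip
Adding the two counts, we obtain $\ph(m)\le4s$.

\subsection{The integer $m$ is squarefree}

Recall that now $p\ge7$. Let $\xi\in\C_p$ be a primitive root of unity of order $m/p$. Denote by $b$ and $z$ the numbers of zeros of $B$ and of $W$ in the disc $|x-\xi|<1$. We will prove that
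\begin{equation}\label{elocal}
b+\tfrac32z\ge p-1.
\end{equation}
The $\ph(m/p)$ discs are disjoint, so summing~\eqref{elocal} over $\xi$ gives $\ph(m)\le s+3s$, as required. In proving~\eqref{elocal} we may assume that $b<p-1$.

\subsubsection{Computing $z$}

We use the notation of Subsection~\ref{sscircle} with $K=\Q_p(\xi)$, and regard all functions as functions of $t$, where $x=\xi(1+t)$. The substitution $x\mapsto\omega x$ becomes $t\mapsto t+\pi(1+t)$. It fixes the polynomial $T=(1+t)^p-1\equiv t^p\bmod p$.

Since $B$ is primitive, it has order $b$. By Weierstrass preparation it is the product of a unit of $\OO[[t]]$ and a monic polynomial $B_0\equiv t^b\bmod p$. By Weierstrass division,
$$
R=\frac C{B_0}+\sum_{j=0}^{p-1}t^j\lambda_j(T),\qquad C\in\OO[t],\quad\deg C<b,\quad\lambda_j\in\OO[[T]].
$$
As $W\ne0$, not all of $C,\lambda_1,\ldots,\lambda_{p-1}$ are zero. Let $p^r$ be the largest power of $p$ dividing all of them, and write
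\begin{equation}\label{eS}
p^{-r}\bigl(R-\lambda_0(T)\bigr)=\frac{A_0}{B_0},\qquad A_0\in\OO[[t]].
\end{equation}
The reduction of~\eqref{eS} modulo $p$ is a non-zero Laurent series. None of its exponents is divisible by $p$, because $b<p$. Hence the order $a$ of $A_0$ is finite and $p\nmid a-b$.

By~\eqref{eW} and~\eqref{eS}, the polynomial $W$ coincides, up to a non-zero constant and a unit of $\OO[\pi][[t]]$, with
$$
\pi^{-1}\Bigl(A_0\bigl(t+\pi(1+t)\bigr)B_0(t)-A_0(t)B_0\bigl(t+\pi(1+t)\bigr)\Bigr).
$$
This series is congruent to $(1+t)(A_0'B_0-A_0B_0')$ modulo $\pi$. Since $p\nmid a-b$, its reduction vanishes at $t=0$ to order exactly $a+b-1$. Therefore
$$
z=a+b-1.
$$
If $2b\ge p-1$, then $b+\frac32z\ge\frac54(p-1)-\frac32\ge p-1$. If $a+b\ge p-2$, then $\frac32z\ge\frac32(p-3)\ge p-1$. So~\eqref{elocal} holds unless
\begin{equation}\label{ebad}
2b<p-1,\qquad a+b\le p-3.
\end{equation}

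\subsubsection{Excluding the remaining case}

Assume~\eqref{ebad}. Each of the polynomials $x,P_1,\ldots,P_h$ has order at most $b$, so~\eqref{edom} and~\eqref{efact} give
$$
F=ut^N(1+\eps),\qquad u\in\OO^\times,\quad N\in\Z,\quad\eps\in\RR\text{ small}.
$$
The point $t=\pi$ corresponds to the primitive $m$th root of unity $\xi\omega$, where $F=1$. Hence $N=0$ and $1+\eps(\pi)=u^{-1}\in K$. Thus $L_1=\log(1+\eps)\in\RR$ satisfies
$$
(1+t)\frac{dL_1}{dt}=R,\qquad L_1(\pi)\in K.
$$
Next, define $\Lambda\in TK[[T]]$ by $p(1+T)\Lambda'(T)=\lambda_0(T)$. It converges for $|T|<1$. So $L_2(t)=\Lambda\bigl((1+t)^p-1\bigr)$ is a power series over $K$ converging for $|t|<1$, and
$$
(1+t)\frac{dL_2}{dt}=\lambda_0(T),\qquad L_2(\pi)=\Lambda(0)=0.
$$
The function $L=p^{-r}(L_1-L_2)\in\RR$ then satisfies
$$
\frac{dL}{dt}=\frac{A_0}{(1+t)B_0},\qquad L(\pi)\in K.
$$
Since $a\ne b$ and~\eqref{ebad} holds, this contradicts Lemma~\ref{lcircle}. This completes the proof of~\eqref{elocal}, and of Theorem~\ref{thrat}. \qed

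\section{Proof of Theorems~\ref{thmain} and~\ref{thstruct}}\label{smain}

\subsection{Proof of Theorem~\ref{thstruct}}

Assume that $\ph(m)>16D$. Then none of $c_1,c_2,f_1,f_2$ vanishes at $\zeta$. The function
$$
F=\frac{c_2f_2^n}{c_1f_1^n}
$$
has at most $4D$ distinct zeros and poles in $\C^\times$, and $F(\zeta)=-1$. By Theorem~\ref{thrat} it has none, that is, $F=\kappa x^k$ with $\kappa\in\Q^\times$. From $\kappa\zeta^k=-1$ we obtain $\kappa=\pm1$ and $m\mid2k$. Also $k\ne0$, since otherwise $F=-1$ and $u_n=0$. This proves~\eqref{eid}. Comparing degrees in~\eqref{eid}, we find that
\begin{equation}\label{emn}
m\le2|k|\le2(n+1)D.
\end{equation}

Furthermore,
\begin{equation}\label{enotmon}
f_2/f_1\ne\pm x^b\qquad\text{for all }b\in\Z.
\end{equation}
Indeed, otherwise $c_2/c_1=\pm x^{k-bn}$. Non-degeneracy then forces $b=0$, so that $m\le2|k|\le2D$, contrary to our assumption.

If identities of the form~\eqref{eid} held for two distinct values of $n$, then a non-trivial power of $f_2/f_1$ would be $\pm$ a power of $x$, contradicting~\eqref{enotmon}. \qed

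\subsection{Proof of Theorem~\ref{thmain}}

\subsubsection{We have $\ph(m)\le16D$}

We show that in this case
\begin{equation}\label{esmall}
m\le32D(2.8+\log\log3D).
\end{equation}
This implies both~\eqref{egen} and~\eqref{ecop}, because $X\ge3$ and $\log\log3D\le\log D+0.1$.

We may assume that $m\ge16$. Then $m\le\ph(m)^2\le256D^2\le(3D)^{5.1}$, so that
$$
1<\log\log m\le\log\log3D+1.63.
$$
By \cite[Theorem~15]{RS},
$$
\frac m{\ph(m)}\le1.79\log\log m+\frac{2.51}{\log\log m}\le1.79\log\log3D+5.43,
$$
and~\eqref{esmall} follows.

\subsubsection{We have $\ph(m)>16D$}\label{ssslarge}

Now~\eqref{eid},~\eqref{emn} and~\eqref{enotmon} hold, and it suffices to bound $n$.

Choose a root of unity $\eta$, not a zero of $c_1c_2f_1f_2$, such that $\alpha=f_2(\eta)/f_1(\eta)$ is not a root of unity. Any $\eta$ of sufficiently large order will do. This follows from~\eqref{enotmon} if $f_2/f_1$ is a monomial, and from Theorem~\ref{thrat} otherwise. By~\eqref{eid},~\eqref{ehval} and~\eqref{eAD},
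$$
\frac{2n}{15}\le n\height(\alpha)=\height\bigl(c_2(\eta)/c_1(\eta)\bigr)\le X+\log(D+1).
$$
Hence $m\le15D(X+\log(D+1))+2D$, which is sharper than~\eqref{egen}.

Assume now that $c_1,c_2$ are coprime. Write
\begin{equation}\label{ePQ}
\frac{f_2}{f_1}=x^b\frac PQ,\qquad\frac{c_2}{c_1}=\pm x^a\frac{Q^n}{P^n},\qquad k=a+bn,
\end{equation}
where $P,Q\in\Z[x]$ have no common factor in $\Z[x]$ other than $\pm1$, and $P(0)Q(0)\ne0$. The pair $(c_1,c_2)$ is a rational multiple of
$$
\bigl(x^{\max\{-a,0\}}P^n,\ \pm x^{\max\{a,0\}}Q^n\bigr),
$$
whose coefficients are coprime integers by Gauss's lemma. Therefore
\begin{equation}\label{ecoef}
\text{the coefficients of $P^n$ and $Q^n$ are at most $e^X$ in absolute value.}
\end{equation}
By~\eqref{enotmon}, one of $P,Q$ is not $\pm1$. It is either a constant of absolute value at least $2$, or a polynomial with at least two terms, to which Lemma~\ref{lpower} applies. In both cases
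$$
e^{2X}\ge\frac{2^n}{n+1}\ge2^{n/2-1}.
$$
So $n\le6X+2$, and~\eqref{emn} gives $m\le14DX$, which is sharper than~\eqref{ecop}. \qed

\section{Proof of Theorem~\ref{thopt}}\label{sopt}

\subsection{The order of magnitude}

The upper bound is~\eqref{ecop}, and Example~\ref{exone} gives $M(D,X)\gg DX$. It remains to show that $M(D,X)\gg D\log\log D$ for large $D$. We first find a multiple of a cyclotomic polynomial with small degree and moderate coefficients. We then spread out these coefficients by means of a Sidon set.

The first step is a case of Siegel's lemma.

\begin{lemma}\label{lsiegel}
For every integer $r\ge3$ there is a non-zero $P\in\Z[y]$ of degree less than $2\ph(r)$, with coefficients at most $8\ph(r)$ in absolute value, which vanishes at the primitive $r$th roots of unity.
\end{lemma}

\begin{proof}
Put $d=\ph(r)$. There are $(8d+1)^{2d}$ polynomials of degree less than $2d$ with coefficients in $\{0,\ldots,8d\}$. To each of them attach the real and imaginary parts of its values at the $d/2$ primitive $r$th roots of unity in the upper half-plane. This gives a point of the cube $[-16d^2,16d^2]^d$, which is the union of $(8d)^{2d}$ cubes of side $1/2$. So two of the polynomials give points in the same small cube. Their difference $P$ has absolute value less than $1$ at every primitive $r$th root of unity. These values are the conjugates of an algebraic integer, so they are $0$.
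\end{proof}

Let $r$ be the product of the primes not exceeding $\frac1{10}\log D$. By Chebyshev's estimate and Mertens' formula, for large $D$ we have
$$
r\ge3,\qquad10^5r^7\le D,\qquad r/\ph(r)\gg\log\log D.
$$
Write the polynomial of Lemma~\ref{lsiegel}, with repetitions, as
$$
P(y)=\sum_{i=1}^J\eps_iy^{b_i},\qquad\eps_i=\pm1,\quad0\le b_i<2\ph(r),\quad2\le J\le16r^2.
$$
Put
$$
a_i=i+2Ji^2\quad(1\le i\le J),\qquad N=3J^3,\qquad\ell=\left\lfloor\frac D{2\ph(r)}\right\rfloor.
$$
Then $0<a_i\le N$ and $\ell>2N$. The differences $a_i-a_j$ with $i\ne j$ are pairwise distinct. Indeed, $a_i-a_j$ determines $i-j$ by reduction modulo $2J$, and then it determines $i+j$. Now define
\begin{align*}
c_1&=\sum_i\eps_ix^{a_i+\ell b_i},&f_1&=\sum_jx^{N-a_j},\\
c_2&=1,&f_2&=-\sum_{i\ne j}\eps_ix^{N+a_i-a_j+\ell b_i}.
\end{align*}
In each sum the exponents are distinct modulo $\ell$ and less than $2\ph(r)\ell\le D$. So the four polynomials are non-zero, have degrees at most $D$, and have coefficients $0,\pm1$. Clearly $c_1,c_2$ are coprime. The quadruple is non-degenerate because $c_1$ is not a monomial. Finally,
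$$
u_1=c_1f_1+c_2f_2=x^NP(x^\ell)
$$
is non-zero and vanishes at the roots of unity of order $r\ell$. Hence
$$
M(D,X)\ge r\ell\ge\frac{Dr}{4\ph(r)}\gg D\log\log D,
$$
which proves the first part of the theorem.

\subsection{The exact value}

Examples~\ref{exone} and~\ref{extwo} show that $M(D,X)$ is at least $2D+2\max\{n_1D,n_2(D-1)\}$. To prove the opposite inequality, note that the hypothesis $X\ge84+12\log\log3D$ implies
$$
n_1\ge120,\qquad n_1+1>X/\log2\ge16(2.8+\log\log3D).
$$
If $\ph(m)\le16D$, then $m\le2D+2n_1D$ by~\eqref{esmall}. If $\ph(m)>16D$ and $n\le n_1$, the same bound follows from~\eqref{emn}.

We are left with the case $\ph(m)>16D$ and $n>n_1$, for which we use the notation of Subsection~\ref{ssslarge}. Since $2^n>e^X$, it follows from~\eqref{enotmon} and~\eqref{ecoef} that $P$ and $Q$ are not both constant. As $P^n\mid c_1$ and $Q^n\mid c_2$, we have $n\le D$. Since $n>120$, Lemma~\ref{lpower} and~\eqref{ecoef} give $\binom n{\lfloor n/2\rfloor}\le e^X$. Thus $n\le n_2$.

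Exchanging the indices $1$ and $2$ if necessary, we may assume that $k>0$. By~\eqref{ePQ} we have $a+n\deg Q\le D$ and $b+\deg P\le D$. Therefore
$$
k=a+bn\le(n+1)D-n(\deg P+\deg Q)\le D+n_2(D-1).
$$
Since $m\le2k$, the proof of Theorem~\ref{thopt} is complete. \qed

\end{document}
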